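# All pole-free dressed vacuum forms for sl(m|n), and the Grothendieck ring of the super Yangian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsuboi proved that the dressed vacuum forms $\mathcal T^a(u)$ of $sl(r+1|s+1)$ are free of poles under the Bethe equations. We determine all dressed vacuum forms with this property, in both the rational and the trigonometric case. In particular, every pole-free polynomial in Tsuboi's boxes is a polynomial in shifts of the $\mathcal T^a$, and his vanishing theorem gives all relations among these. We deduce that the ring of pole-free forms is the Grothendieck ring of the super Yangian. This is a super analogue of the Frenkel–Mukhin theorem on the image of the $q$-character map.

## 1. Introduction

### 1.1. Pole-free forms

Put $m=r+1\ge1$, $n=s+1\ge 1$, $N=m+n$ and $\delta=m-n$. Let $s_i=1$ for $i\le m$ and $s_i=-1$ for $i>m$, and put $\rho_i=s_1+\dots+s_i$. Either $q=1$ and $[u]=u$, or $q$ is not a root of unity and $[u]=(q^u-q^{-u})/(q-q^{-1})$.

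In terms of the functions $P_1,Q_i$ of [T1], set
$$y_0(x)=P_1(2x),\qquad y_i(x)=Q_i(2x+\rho_i)\quad(0<i<N),\qquad y_N=1 .$$
Each $y_i$ is a finite product of factors $[2(x-t)]$. We allow nonzero constant factors, which cancel in everything we evaluate. Tsuboi's boxes, divided by $P_1(2x)$, are
$$z_i(x)=\frac{y_{i-1}(x+s_i)\,y_i(x-s_i)}{y_{i-1}(x)\,y_i(x)}\qquad(1\le i\le N).$$
For $0<i<N$ put $A_i=z_{i+1}/z_i$ and $\varepsilon_i=1+s_is_{i+1}A_i$. Explicitly,
$$A_i(x)=\frac{y_{i-1}(x)\,y_i(x+s_i)\,y_{i+1}(x-s_i)}{y_{i-1}(x+s_i)\,y_i(x-s_i)\,y_{i+1}(x)}\quad(i\ne m),\qquad
A_m(x)=\frac{y_{m-1}(x)\,y_{m+1}(x+1)}{y_{m-1}(x+1)\,y_{m+1}(x)} .$$

The Bethe equations of [T1] say that $\varepsilon_i(t)=0$ at every zero $t$ of $y_i$, for $0<i<N$. A solution is *admissible* if each such zero is simple and no factor displayed in $A_i(t)$ vanishes. Nondegeneracy of this kind is implicit in the residue computations of [T1]. The chain length, the inhomogeneities and the numbers of roots are arbitrary.

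Let $\Omega=\{x:q^{4x}=1\}$ if $q\ne1$, and $\Omega=0$ if $q=1$. Fix a set $\Sigma\ni0$ of representatives of $\mathbb C/\Omega$ with $\Sigma+\mathbb Z=\Sigma$. A *coset* will mean a coset of $\mathbb Z$ in $\Sigma$. Put
$$\mathcal L=\mathbb C[\,y_{i,c}^{\pm1}:0\le i<N,\ c\in\Sigma\,],\qquad y_{N,c}=1 .$$
The variable $y_{i,c}$ has *colour* $i$ and *shift* $c$, and is evaluated as $y_i(x+c)$. Define $z_{i,c},A_{i,c},\varepsilon_{i,c}\in\mathcal L$ accordingly.

A (dressed vacuum) *form* is an element $f\in\mathcal L$ that is homogeneous of degree zero in each colour. Its *vacuum denominator* $\Pi_f$ is the least monomial that clears the negative powers of the $y_{0,c}$ in $f$.

**Definition.** A form $f$ is *pole-free* if $\Pi_f f$ evaluates to an entire function of $x$ on every admissible solution.

We use matrices indexed by $\Sigma$ that are block diagonal with respect to the cosets. Let $Z_i$ have entries $(Z_i)_{k,k+1}=z_{i,k}$ and no others. Put
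$$D_0=(1-Z_m)\cdots(1-Z_1),\qquad D_1=(1-Z_{m+1})\cdots(1-Z_N).$$
Let $T$ and $\overline T$ be the two expansions of $D_1^{-1}D_0$ obtained, respectively, from
$$(1-Z_i)^{-1}=\sum_{j\ge0}Z_i^{\,j},\qquad (1-Z_i)^{-1}=-\sum_{j\ge1}Z_i^{-j}.$$
Then $T_{0,a}$ evaluates to $(-1)^a\mathcal T^a(2x+a-1)/P_1(2x+2a-2)$. So the main theorem of [T1] (Theorem 2.1) says that **the entries of $T$ are pole-free**.

### 1.2. Previously known results

Tsuboi also treated skew shapes and contravariant tableaux [T1], other simple root systems [T2], and families with a continuous parameter [T3]. Lu and Mukhin [LM] identified the skew tableau sums with $q$-characters of super Yangian modules and proved the Jacobi–Trudi formula. Lu [L3] proved that the column sums are the eigenvalues of the higher transfer matrices on Bethe vectors. For general modules, H. Zhang [HZ] proved generalized Baxter relations, and Lu [L1, L2] described the rank-one structure of $q$-characters at the odd node. These results produce pole-free forms, but do not determine all of them.

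A complete description is known in two neighbouring settings.

* For ordinary quantum affine algebras, Frenkel and Mukhin [FM] proved the conjecture of Frenkel and Reshetikhin [FR] that the ring of $q$-characters is the joint kernel of the screening operators. This is the algebraic form of pole cancellation.
* For superalgebras without a spectral parameter, there are the theorems of Stembridge [Ste] and Sergeev–Veselov [SV].

For quantum affine superalgebras of type A, Lee [Lee, §1.3] recently stated the expectation that the ring of $q$-characters is a joint kernel of screening operators, and left the question open. The proof in [FM] subtracts highest terms repeatedly. In the super case infinitely many dominant weights lie below a given one, so that argument gives no termination. To my knowledge, the pole-free forms have not previously been classified for general $m,n$.

### 1.3. New results

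The matrix $\overline T$ vanishes above its $\delta$-th diagonal, and
$$\beta_k:=\overline T_{k,k+\delta}=(-1)^\delta\,y_{0,k+\delta}/y_{0,k+\delta-1}.$$
Put $C=T-\overline T$, so that $D_1C=0$.

On a coset with base point $o$, let the row vectors $w_k\in\mathcal L^n$ solve the recurrence $D_1w=0$, where $w_{o+1},\dots,w_{o+n}$ are the rows of $\operatorname{diag}(y_{m,o},1,\dots,1)$. The last coefficient of the recurrence is $(D_1)_{k,k+n}=(-1)^ny_{m,k-1}/y_{m,k}$. Hence
$$\det(w_{k+1},\dots,w_{k+n})=y_{m,k}\quad\text{for all }k .$$
There are unique column vectors $v_l$ such that $C_{kl}=w_kv_l$ for $k,l$ in the coset. For $n$-element sets $I,J$, each contained in a coset, put
$$W_I=\det(w_k)_{k\in I},\qquad \widetilde W_J=\det(v_l)_{l\in J}.$$
Changing $o$ multiplies $w$ by a matrix of determinant $1$, so these elements do not depend on $o$. They have degrees $1$ and $-1$ in colour $m$, and degree $0$ in the other colours.

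**Theorem A.** *Let $m\ge n$.*

**(a)** *The pole-free forms are exactly the polynomials in*
$$y_{0,c}/y_{0,c'},\qquad T_{kl},\qquad \overline T_{kl},\qquad W_I\widetilde W_J .$$
*Here $I$ and $J$ may lie in different cosets.*

**(b)** *The algebra of pole-free forms with integer shifts is generated by the $C_{kl}$, the $T_{kl}$ with $0<l-k\le\delta$, and the $\beta_k^{-1}$, where $k,l\in\mathbb Z$. Its defining relations are the vanishing of the $(n+1)$-minors of $C$ and the relations $\beta_k^{-1}(T_{k,k+\delta}-C_{k,k+\delta})=1$.*

**(c)** *A polynomial in the boxes $z_{i,c}$ is pole-free if and only if it is a polynomial in the $T_{kl}$. The ideal of relations among the $T_{kl}$, for integers $k<l$, is generated by those $(n+1)$-minors of $T$ all of whose entries satisfy $l-k>\delta$.*

By the Jacobi–Trudi formula, the minors in (c) belong to the skew shapes with $n+1$ columns that contain an $(m+1)\times(n+1)$ rectangle. Their vanishing is [T1, Theorem 3.1].

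The case $m<n$ reduces to Theorem A by the substitution (2) below, which exchanges $m$ and $n$ and replaces $T$ by $T^{-1}$. In particular, the first assertion of (c) holds unchanged for all $m,n$.

Let $\mathcal C$ be the category of finite-dimensional $Y(\mathfrak{gl}_{m|n})$-supermodules with rational $\ell$-weights. Let $K(\mathcal C)$ be its Grothendieck ring, with parity change identified with $-1$. The $q$-supercharacter $\operatorname{sch}V$ is a form; its definition is recalled in §6.

**Theorem B.** *Let $m,n\ge1$ and $q=1$. Then $\operatorname{sch}$ is an isomorphism from $K(\mathcal C)$ onto the ring of pole-free forms with integer coefficients.*

The main new content is the completeness of the generators and relations in Theorem A, and the surjectivity in Theorem B. Theorem B is a Yangian version of Lee's expectation, with pole cancellation in place of screening operators. By Proposition 1 it also describes the pole-free forms for $q\neq1$: they are the linear combinations of Yangian supercharacters that involve only shifts in $\Sigma$. Modules over the quantum affine superalgebra itself are not treated here.

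The proof identifies the pole-free forms with a ring of classical invariants. The comparison of the two expansions follows Khudaverdian–Voronov [KV]. For Casoratian formulas and factorizations of $D_1^{-1}D_0$, see [T4, HLM].

## 2. An algebraic criterion

For $p=(i,c)$ with $0<i<N$, let $\mathcal L^{(p)}$ be the Laurent ring in the variables other than $y_p$. It contains $\varepsilon_p$. Put
$$\mathcal L_p=\mathcal L^{(p)}[\,y_p,\ \varepsilon_p/y_p\,]=\mathcal L^{(p)}[\,y_p,\ s_iz_{i,c}+s_{i+1}z_{i+1,c}\,].\tag{1}$$
Thus $\sum_kf_ky_p^k$, with $f_k\in\mathcal L^{(p)}$, lies in $\mathcal L_p$ if and only if $\varepsilon_p^k$ divides $f_{-k}$ for all $k>0$.

The part of $A_{i,c}$ of lowest colour is $y_{i-1,c}/y_{i-1,c+s_i}$. Therefore the $\varepsilon_p$ are irreducible and pairwise non-associate. The same consideration of lowest colours shows that the monomials $z_{i,c}$ are algebraically independent.

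**Proposition 1.** *A form is pole-free if and only if it lies in every $\mathcal L_p$.*

*Proof of sufficiency.* Fix an admissible solution and a point $x_0$. Put $g=\Pi_ff$, which also lies in every $\mathcal L_p$. Let $S$ index the variables that occur in $g$ and vanish at $x_0$. Let $S'\subset S$ index those of nonzero colour.

By admissibility, for $p\in S'$ no variable of $\varepsilon_p$ vanishes at $x_0$, and $\varepsilon_p/y_p$ is holomorphic at $x_0$.

Expand $g=\sum_e g_e\prod_{p\in S}y_p^{e_p}$, with $g_e$ free of the variables in $S$. If $e_p<0$, then $p\in S'$ and $\varepsilon_p^{-e_p}$ divides $g_e$. These divisors are pairwise coprime, so their product divides $g_e$. Each term of $g$ is therefore a product of nonnegative powers of the $y_p$ ($p\in S$), nonnegative powers of the $\varepsilon_p/y_p$ ($p\in S'$), and a Laurent polynomial in variables that do not vanish at $x_0$. So $g$ is holomorphic at $x_0$.

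*Proof of necessity.* We count points modulo $\Omega$ and use the following interpolation fact.

> Prescribe a value and a derivative, not both zero, at finitely many points. Then there is a function $\mathrm{const}\cdot\prod_j[2(x-t_j)]$ with these data whose other zeros are simple, avoid a given countable set, and are pairwise incongruent modulo $\mathbb Z$.

To see this, consider polynomials in $x$ of degree at most $2M$ if $q=1$, and Laurent polynomials in $q^{4x}$ with exponents in $[-M,M]$ otherwise. Those with nonzero extreme coefficients have the required shape. For large $M$ the data define an affine subspace on which values and derivatives at any two further points are unconstrained. A double zero at a further point $t$, or zeros at two further points $t$ and $t+k$, is a condition of codimension two for fixed $t$. So each of our countably many requirements excludes a set of measure zero, and the fact follows.

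Now let $f\notin\mathcal L_p$, where $p=(i,c)$. Take the least $e\ge1$ with $y_p^ef\in\mathcal L_p$, and write
$$y_p^ef=G(y_p,\varepsilon_p/y_p)$$
with $G$ a polynomial over $\mathcal L^{(p)}$. By minimality of $e$, the polynomial $G(0,\cdot)$ is not divisible by $\varepsilon_p$.

Let $F\subset\Sigma$ be a finite set containing $c$, $c\pm1$ and all shifts in $f$ and $G$. By the Nullstellensatz we can choose $\eta\in\mathbb C$, and nonzero values for the variables $y_{j,c'}\ne y_p$ with $c'\in F$, such that $\varepsilon_p=0$ and $G(0,\eta)\ne0$. Prescribe these as the values $y_j(c')$. Also prescribe
$$y_i(c)=0,\qquad y_i'(c)=1,\qquad y_{i-1}'(c)=-\eta\,y_{i-1}(c),$$
and let all other derivatives on $F$ be zero. Then $\varepsilon_i'(c)=\eta$.

We choose $y_{N-1},\dots,y_0$ in this order, with these data. Call a zero *free* if it is not in $F$. We require the free zeros of $y_j$ to be simple, pairwise incongruent modulo $\mathbb Z$, and incongruent to the points of $F$ and to the zeros of $y_{j+1}$.

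At each free zero $t$ of $y_{j+1}$, we additionally prescribe nonzero values $y_j(t)$ and $y_j(t+s_{j+1})$ such that $\varepsilon_{j+1}(t)=0$. This is possible because the other factors of $A_{j+1}(t)$ are already fixed and nonzero, and all the interpolation points are distinct.

The result is an admissible solution. On it, $f$ has a pole of order $e$ at $x=0$, and $\Pi_f$ does not vanish there. ∎

**Exchanging $m$ and $n$.** Use primes for the objects attached to $(n|m)$. The substitution
$$y'_{j,c}=y_{N-j,c}\,/\,y_{0,c+\rho_{N-j}}\tag{2}$$
is an isomorphism $\mathcal L'\cong\mathcal L$ that preserves forms. It gives $z'_{j,c}=z_{N+1-j,c}$, and hence $\mathcal L'_{j,c}=\mathcal L_{N-j,c}$, $D_0'=D_1$ and $D'_1=D_0$. By Proposition 1 it preserves pole-freeness.

We assume $m\ge n$ until the last step of §6.

## 3. The even colours

Call a colour $i$ *even* if $i\ne0,m$.

**Lemma 2.** *Let $i$ be even, let $K$ be the Laurent ring in the other colours, and put $\theta_c=z_{i,c}+z_{i+1,c}$. The elements of $\bigcap_c\mathcal L_{i,c}$ of degree zero in colour $i$ form the polynomial ring $K[\theta_c:c\in\Sigma]$.*

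*Proof.* Write $y_c=y_{i,c}$. Then $\theta_cy_c=\alpha_cy_{c-1}+\alpha'_cy_{c+1}$, where $\alpha_c,\alpha'_c$ are units of $K$. Choose a base point $o$ in each coset. Let $P$ be generated over $K$ by all the $\theta_c$ and all the $y_o,y_{o+1}$. By the recurrence, $P$ contains every $y_c$ and does not depend on the base points.

These generators are algebraically independent over $K$. Indeed, the $2M+1$ elements $y_o,y_{o+1},\theta_{o-M+1},\dots,\theta_{o+M-1}$ generate the same field as $y_{o-M},\dots,y_{o+M}$.

So $P$ is factorial, and each $y_c$ is prime in $P$ (take $o=c$). These primes are non-associate, since the units of $P$ lie in $K$. By (1), $\mathcal L_{i,c}=P[y_{c'}^{-1}:c'\ne c]$. Hence $\bigcap_c\mathcal L_{i,c}=P$, and the part of $P$ of degree zero is $K[\theta_c]$. ∎

Put $a_{j,k}=(D_0)_{k,k+j}$ and $b_{j,k}=(D_1)_{k,k+j}$. The last coefficients telescope:
$$a_{m,k}=(-1)^m\frac{y_{m,k-1}}{y_{m,k}}\cdot\frac{y_{0,k+m}}{y_{0,k+m-1}},\qquad b_{n,k}=(-1)^n\frac{y_{m,k-1}}{y_{m,k}}.\tag{3}$$
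Let $K_0=\mathbb C[y_{0,c}^{\pm1},y_{m,c}^{\pm1}]$ and
$$B=K_0[\,a_{j,c}\ (0<j<m),\ \ b_{j,c}\ (0<j<n)\,].$$
Let $\mathcal L^\flat\subset\mathcal L$ consist of the elements of degree zero in every even colour. The next lemma is essentially the type A case of [FM], and we use their argument.

**Lemma 3.** *The displayed generators of $B$ are algebraically independent over $K_0$, and*
$$B=\mathcal L^\flat\cap\bigcap_{i\text{ even},\ c}\mathcal L_{i,c}.$$
*Moreover, every polynomial in the boxes that lies in $B$ is a polynomial in the entries of $D_0$ and $D_1$.*

*Proof.* An even colour $i$ occurs in just two adjacent factors of $D_0$ or $D_1$. The nonzero entries of their product are $1$, the $-\theta_c$, and monomials free of colour $i$. This proves the inclusion $\subset$.

Let $f$ lie in the right-hand side. By Lemma 2, $f$ has degree zero in each even colour on each coset separately. So $f$ is a Laurent polynomial over $K_0$ in the $Y_{i,c}=y_{i,c-s_i}/y_{i,c}$, with $i$ even.

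Give $Y_{i,c}$ the fundamental weight $\omega_i$ of $\mathfrak{sl}_m\oplus\mathfrak{sl}_n$. The *height* of a monomial is the pairing of its weight with the half-sum of the positive coroots. Then $A_{i,c}$ has height $-1$ for even $i$. Call a monomial *dominant* if it contains no negative power of any $Y_{i,c}$.

Fix an even $i$. By Lemma 2, $f$ is a linear combination of products $M\prod_c(1+A_{i,c})^{e_c}$, where the $M$ are distinct monomials and $e_c\ge0$ is the exponent of $Y_{i,c}$ in $M$. The monomials of $f$ of greatest height are among these $M$. This holds for every even $i$, so they are dominant.

The unique highest monomials of $a_{j,c}$ and $b_{j,c}$ are, up to sign,
$$z_{j,c}\,z_{j-1,c+1}\cdots z_{1,c+j-1},\qquad z_{m+1,c}\,z_{m+2,c+1}\cdots z_{m+j,c+j-1}.\tag{4}$$
For $j<m$, respectively $j<n$, these are units of $K_0$ times $Y_{j,c}$ and $Y_{m+j,c+j-1}$. So each dominant monomial is the highest monomial of exactly one monomial in the generators of $B$, including those of $K_0$. This gives algebraic independence. It also lets us lower the greatest height of $f$ by subtracting an element of $B$. Dominant monomials have height in $\frac12\mathbb Z_{\ge0}$, so the process stops and $f\in B$.

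Finally, let $f\in B$ be a polynomial in the boxes. It has degree zero in colours $0$ and $m$ on each coset. By (3), it is a polynomial in the $a_{j,c}$, $b_{j,c}$, $a_{m,c}^{-1}$ and $b_{n,c}^{-1}$. Subtract the terms that have no negative exponent. By (4), the exponents of $a_{m,c}$ and $b_{n,c}$ in a term equal those of $z_{m,c}$ and $z_{N,c+n-1}$ in its highest monomial. A nonzero remainder would therefore contain a negative power of a box, which is impossible. ∎

Put
$$\widetilde R=\mathcal L^\flat\cap\bigcap_p\mathcal L_p=B\cap\bigcap_c\mathcal L_{m,c}.$$
The algebra $B$ is the tensor product of its parts $B_\Lambda$ over the cosets $\Lambda$. Write $f\in B$ as $\sum f_\alpha g_\alpha$, with $f_\alpha\in B_\Lambda$ and with linearly independent $g_\alpha$ from the other cosets. For $c\in\Lambda$, we have $f\in\mathcal L_{m,c}$ if and only if every $f_\alpha\in\mathcal L_{m,c}$. Hence
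$$\widetilde R=\bigotimes_\Lambda\widetilde R_\Lambda ,\qquad \widetilde R_\Lambda=\widetilde R\cap B_\Lambda.\tag{5}$$

## 4. The odd colour

In this section all shifts lie in one coset. We take it to be $\mathbb Z$, with base point $0$, and omit it from the notation. By (3), the entries of $T,\overline T,w,v$ lie in $B$.

Take the following independent indeterminates:

* row vectors $\mathbf w_k$ and column vectors $\mathbf v_k$ of length $n$, for $k\in\mathbb Z$;
* scalars $t_{kl}$, for $0<l-k\le\delta$;
* a scalar $\tau$.

Put $t_{kk}=1$ and
$$\boldsymbol\beta_k=t_{k,k+\delta}-\mathbf w_k\mathbf v_{k+\delta},\qquad \Delta_k=\det(\mathbf w_{k+1},\dots,\mathbf w_{k+n}),$$
$$\mathcal P=\mathbb C[\mathbf w,\mathbf v,t,\tau^{\pm1}][\boldsymbol\beta_k^{-1}:k\in\mathbb Z].$$
The ring $\mathcal P$ is factorial. No $\Delta_k$ divides a polynomial $\boldsymbol\beta_l$, as one sees by setting $\mathbf w=0$. So the $\Delta_k$ are pairwise non-associate primes of $\mathcal P$. The group $SL_n$ acts on $\mathcal P$ by $\mathbf w_k\mapsto\mathbf w_kg$, $\mathbf v_k\mapsto g^{-1}\mathbf v_k$.

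**Lemma 4.** *Let $g$ be the generic element of $SL_n$. The formulas*
$$\mathbf w_k=w_kg,\qquad \mathbf v_l=g^{-1}v_l,\qquad t_{kl}=T_{kl},\qquad \tau=y_{0,0}$$
*define an equivariant isomorphism $\mathcal P[\Delta_k^{-1}:k\in\mathbb Z]\cong B\otimes\mathbb C[SL_n]$.*

*Proof.* We compare homomorphisms into an arbitrary commutative $\mathbb C$-algebra.

By Lemma 3 and (3), a homomorphism from $B$ is the same as two units $y_{0,0},y_{m,0}$ together with two upper unitriangular band matrices $D_0,D_1$, of widths $m,n$, whose outermost diagonals consist of units. Giving $g$ in addition to $y_{m,0}$ amounts to giving the invertible matrix $\operatorname{diag}(y_{m,0},1,\dots,1)g$. This is the same as giving a fundamental solution $\mathbf w$ of $D_1\mathbf w=0$.

From these data the stated formulas produce $(\mathbf w,\mathbf v,t,\tau)$, with $\Delta_k=y_{m,k}$ and $\boldsymbol\beta_k=\beta_k$ invertible.

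Conversely, let $(\mathbf w,\mathbf v,t,\tau)$ be given, with $\tau$ and all $\Delta_k,\boldsymbol\beta_k$ invertible. By Cramer's rule there is a unique unitriangular $D_1$ of width $n$ with $D_1\mathbf w=0$, and its last coefficients are $b_{n,k}=(-1)^n\Delta_{k-1}/\Delta_k$. Define
$$T_{kl}=\begin{cases}0,&l<k,\\ t_{kl},&0\le l-k\le\delta,\\ \mathbf w_k\mathbf v_l,&l-k>\delta,\end{cases}\qquad \overline T_{kl}=T_{kl}-\mathbf w_k\mathbf v_l,\tag{6}$$
and put $D_0=D_1T=D_1\overline T$. The first expression shows that $D_0$ is upper unitriangular. The second shows that $D_0$ vanishes above the diagonal $n+\delta=m$, and that its entries on that diagonal are the units $b_{n,k}\boldsymbol\beta_{k+n}$.

The matrix $D_1$ is invertible both in the ring of upper triangular matrices and in the ring of matrices vanishing above some diagonal. So the matrices (6) are the two expansions of $D_1^{-1}D_0$. Those expansions also satisfy (6) in the first construction. Hence the two constructions are mutually inverse. ∎

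We now identify $B$ with $\mathcal P[\Delta_k^{-1}:k\in\mathbb Z]^{SL_n}$. Then $y_{m,k}=\Delta_k$, the $y_{0,k}$ are units of $\mathcal P$, and $T$ has entries in $\mathcal P$.

**Proposition 5.** $\widetilde R=\mathcal P^{SL_n}$.

*Proof of $\supset$.* By the first fundamental theorem for $SL_n$ [We], invariants of vectors and covectors are generated by pairings and determinants. So $\mathcal P^{SL_n}$ is generated by
$$y_{0,k}^{\pm1},\qquad T_{kl},\qquad \overline T_{kl},\qquad W_I,\qquad \widetilde W_J .\tag{7}$$
These lie in $B$. Fix $c$; we show that they lie in $\mathcal L_{m,c}$.

Only $Z_m$ and $Z_{m+1}$ involve colour $m$. Let $X$ be the shift matrix, $X_{k,k+1}=1$. Let $H=\operatorname{diag}(h_k)$ with $h_k=y_{m,k-1}/y_{m+1,k}$. Then $Z_{m+1}=HXH^{-1}$, and in either expansion
$$(1-Z_{m+1})^{-1}(1-Z_m)=1+H(1-X)^{-1}\cdot H^{-1}(Z_{m+1}-Z_m).$$
The nonzero entries of $H^{-1}(Z_{m+1}-Z_m)$ are
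$$-\frac{y_{m-1,k+1}\,y_{m+1,k}}{y_{m-1,k}}\cdot\frac{\varepsilon_{m,k}}{y_{m,k}} .$$
These and the $h_k$ lie in $\mathcal L_{m,c}$. Hence so do the entries of $T$ and $\overline T$.

For $I=\{c+2,\dots,c+n+1\}$ we have $\widetilde W_J=\det(C_{kl})_{k\in I,\,l\in J}\,/\,y_{m,c+1}$. This lies in $\mathcal L_{m,c}$.

To treat the $W_I$, compute $w$ with base point $c+1$. Write $D_1=(1-Z_{m+1})D'$, where $D'$ is unitriangular and free of colour $m$. Row $k$ of $D_1$ has entries in $\mathcal L_{m,c}$ for $k\ne c$, and its last entry is a unit of $\mathcal L_{m,c}$ for $k\ge c+2$. So $w_k\in\mathcal L_{m,c}^{\,n}$ for $k\ge c+1$. Next,
$$(\text{row }c\text{ of }D_1)+z_{m+1,c}\,(\text{row }c+1\text{ of }D_1)=(\text{row }c\text{ of }D')-\frac{h_c}{h_{c+2}}\,(\text{row }c+2\text{ of }D').$$
This row kills $w$, is free of $y_{m,c}$, and begins with $1$ in position $c$. It gives $w_c\in\mathcal L_{m,c}^{\,n}$. The rows $k<c$ then give the same for all earlier $w_k$. So every $W_I$ lies in $\mathcal L_{m,c}$.

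*Proof of $\subset$.* Let $f\in\widetilde R\subset B$. Fix $c$. Let $\mathcal O$ be the localization of $\mathcal P$ at the prime ideal $(\Delta_c)$, and let $\mathbb F$ be its fraction field. Since $\mathcal P$ is factorial and $c$ is arbitrary, it suffices to prove $f\in\mathcal O$.

We shall extend the inclusion $B\subset\mathbb F$ to a homomorphism $\varphi:\mathcal L\to\mathbb F$ that sends every variable except $y_{m,c}$ to a unit of $\mathcal O$.

*Step 1: a fundamental solution of $D_0$ over $\mathcal O$.* For $k\ne c$, row $k$ of $D_1$ has entries in $\mathcal O$ by Cramer's rule. The same holds for $D_0=D_1T$. By (3), $a_{m,k}$ is a unit of $\mathcal O$ for $k\ge c+2$.

Let the rows $\psi_k\in\mathbb F^m$ solve $D_0\psi=0$, with $\psi_{c+2},\dots,\psi_{c+m+1}$ the standard basis. Then $\psi_k\in\mathcal O^m$ for $k\ge c+1$. Consider
$$\varrho=(\text{row }c\text{ of }D_1)-b_{1,c}\,(\text{row }c+1\text{ of }D_1).$$
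It has entry $1$ in position $c$, and its other nonzero entries are in positions $c+2,\dots,c+n+1$. Since $\varrho\,\mathbf w=0$ and $\Delta_{c+1}$ is a unit, $\varrho$ has entries in $\mathcal O$.

Hence $\varrho T$ has entries in $\mathcal O$. It is a combination of two rows of $D_0$, so it kills $\psi$, and it begins with $1$ in position $c$. Thus $\psi_c\in\mathcal O^m$. The rows $k<c$ of $D_0$ now give $\psi_k\in\mathcal O^m$ for all $k$.

*Step 2: the smaller Casoratians can be made units.* Let $\psi^{[j]}_k$ be the minor of $\psi$ in rows $k+1,\dots,k+j$ and the first $j$ columns, with $\psi_k^{[0]}=1$. Define $\mathbf w^{[j]}_k$ in the same way. For $j<n$, the polynomial $\mathbf w_k^{[j]}$ is nonzero of degree less than $n$, so it is a unit of $\mathcal O$.

We have $\psi^{[m]}_{k-1}=(-1)^ma_{m,k}\psi^{[m]}_k$ and $\psi^{[m]}_{c+1}=1$. By (3), $\psi_k^{[m]}$ is a fixed unit times $y_{m,k}/y_{0,k+m}$. In particular it is a unit for $k\ne c$.

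If $j<m$, any $j$ consecutive rows of $\psi$ lie in two different windows of $m$ consecutive rows. At least one of these windows has unit determinant. So the $j$ rows are linearly independent over the residue field of $\mathcal O$.

Therefore, for $j<m$, the residue of $(\psi g)^{[j]}_k$ is a nonzero polynomial in $g\in GL_m(\mathbb C)$. Expand its coefficients in a $\mathbb C$-basis of the residue field. Since there are only countably many pairs $(j,k)$, some $g$ makes all these residues nonzero. Replace $\psi$ by $\psi g$ and rescale its last column by a unit. We obtain
$$\psi_k^{[j]}\in\mathcal O^\times\quad(j<m),\qquad \psi^{[m]}_k=y_{m,k}/y_{0,k+m}.$$

*Step 3: the extension.* Define
$$\varphi(y_{j,k})=y_{0,k+j}\,\psi_k^{[j]}\quad(0\le j\le m),\qquad \varphi(y_{N-j,k})=\mathbf w_k^{[j]}\quad(0\le j\le n).$$
The two definitions agree in colour $m$, and $\varphi$ fixes $K_0$.

Let $E_j$ be the unique unitriangular band matrix of width $j$ that kills the first $j$ columns of $\psi$. The last entry of its row $k$ is $(-1)^j\psi^{[j]}_{k-1}/\psi^{[j]}_k$. Row $k$ of $E_j-E_{j-1}$ is supported in positions $k+1,\dots,k+j$ and kills the first $j-1$ columns. So it is a multiple of row $k+1$ of $E_{j-1}$. Comparing last entries, the multiple is
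$$-\frac{\psi^{[j]}_{k-1}\,\psi^{[j-1]}_{k+1}}{\psi^{[j]}_k\,\psi^{[j-1]}_k}=-\varphi(z_{j,k}).$$
Thus $E_j=(1-\varphi(Z_j))E_{j-1}$, and $\varphi(D_0)=E_m=D_0$. The same computation with $\mathbf w$ and $Z_{N+1-j}$ gives $\varphi(D_1)=D_1$. So $\varphi$ fixes $B$.

*Step 4: conclusion.* The element $T_{c,c+1}=-\sum_js_jz_{j,c}$ lies in $\mathcal P$ and is fixed by $\varphi$. For $j\ne m,m+1$, the element $\varphi(z_{j,c})$ is a unit of $\mathcal O$. Hence $\varphi(z_{m,c}-z_{m+1,c})\in\mathcal O$. By (1), $\varphi(\mathcal L_{m,c})\subset\mathcal O$. Therefore $f=\varphi(f)\in\mathcal O$. ∎

## 5. Proof of Theorem A

**(a)** By Proposition 1, the pole-free forms are the elements of $\widetilde R$ of degree zero in colours $0$ and $m$. By (5) and Proposition 5, $\widetilde R$ is generated by the elements (7), taken over all cosets. In colours $(0,m)$, the degree of $y_{0,k}^{\pm1}$ is $(\pm1,0)$, that of $W_I$ is $(0,1)$, and that of $\widetilde W_J$ is $(0,-1)$. The other generators have degree $(0,0)$. Taking the part of degree zero gives (a).

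**(b)** On a single coset, $W_I\widetilde W_J$ is a minor of $C$, and $y_{0,c}/y_{0,c'}$ is, up to sign, a Laurent monomial in the $\beta_k$. By (6), the algebra in question is
$$\mathbb C[\mathbf w_k\mathbf v_l,\ t_{kl}][\boldsymbol\beta_k^{-1}].$$
By the second fundamental theorem [We], the relations among the $\mathbf w_k\mathbf v_l$ are generated by the $(n+1)$-minors. This proves (b).

**(c)** The $T_{kl}$ are polynomials in the boxes, and polynomials in them are pole-free by (a). Conversely, let $f$ be a pole-free polynomial in the boxes. The argument for (5) reduces us to integer shifts. We compare two descriptions of the denominator of $f$, using the state-space description of a linear recurrence.

Let $\mathcal Q$ be the polynomial ring in the $t_{kl}$ and the entries of row vectors $\xi_k$, column vectors $\eta_k$ and $n\times n$ matrices $M_k$, for $k\in\mathbb Z$. Define $G_k$ for all $k$ by $G_0=1$ and $G_k=G_{k-1}M_k$. Put
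$$\iota(\mathbf w_k)=\xi_kG_k^{-1},\qquad \iota(\mathbf v_l)=G_{l-\delta-1}\eta_l,\qquad \iota(t_{kl})=t_{kl}.$$
Setting all $M_k=1$ shows that $\iota$ is injective on $\mathbb C[\mathbf w,\mathbf v,t]$. So $\iota$ extends to the fraction fields. We have
$$\iota(T_{kl})=\xi_kM_{k+1}\cdots M_{l-\delta-1}\eta_l\qquad(l-k>\delta),\tag{8}$$
$$\iota(\beta_k)=t_{k,k+\delta}-\xi_kM_k^{-1}\eta_{k+\delta}=\hat\beta_k/\det M_k,\qquad\hat\beta_k\in\mathcal Q .$$
By (b), the denominator of $\iota(f)$ divides a product of factors $\det M_l$ and $\hat\beta_l$.

On the other hand, the $\iota(b_{j,k})$ are the coefficients of the linear relation among the polynomial vectors
$$\iota(\mathbf w_j)G_{k+n}=\xi_jM_{j+1}\cdots M_{k+n}\qquad(k\le j\le k+n).$$
Let $O_k$ be the determinant of the last $n$ of these vectors. Then row $k$ of $\iota(D_1)$ has entries in $\mathcal Q[O_k^{-1}]$. So does row $k$ of $\iota(D_0)=\iota(D_1)\iota(T)$. By the last assertion of Lemma 3, the denominator of $\iota(f)$ divides a product of factors $O_k$.

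The irreducible polynomial $\det M_l$ does not divide $O_k$. To see this, take every $M_j$ to be one nilpotent Jordan block and every $\xi_j$ to be one cyclic vector for it; then $\det M_l=0$ and $O_k\ne0$. A common factor of $O_k$ and $\hat\beta_l$ is free of $\eta$ and $t$, so it divides $\hat\beta_l|_{\eta=0,\,t=1}=\det M_l$, and is therefore constant. The two bounds on the denominator are thus coprime, and $\iota(f)\in\mathcal Q$.

The group $\prod_kGL_n$ acts on $\mathcal Q$ by
$$\xi_k\mapsto\xi_kg_k^{-1},\qquad M_k\mapsto g_{k-1}M_kg_k^{-1},\qquad \eta_l\mapsto g_{l-\delta-1}\eta_l .$$
It fixes every $\iota(C_{kl})$ and $t_{kl}$, and hence fixes $\iota(f)$.

Polynomial invariants of quiver representations are generated by traces along oriented cycles [LP]. Apply this to a finite part of the linear quiver formed by the $M_k$, with one extra vertex of dimension one to which the $\xi_k$ and $\eta_l$ are attached. (The scalars at the extra vertex impose no further condition, because the diagonal scalars act trivially.) It follows that $\iota(f)$ is a polynomial in the $t_{kl}$ and the products (8). So $f$ is a polynomial in the $T_{kl}$.

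It remains to find the relations. By (6), the $T_{kl}$ with $0<l-k\le\delta$ are free variables, and the others are the $C_{kl}$ with $l-k>\delta$. The $(n+1)$-minors of a generic matrix form a Gröbner basis of their ideal for any term order that selects their antidiagonal terms [Stu]. On a finite submatrix of $C$, use a lexicographic order in which entries with smaller $l-k$ are larger. This order selects antidiagonal terms, and it is an elimination order for the entries with $l-k\le\delta$. So the relations among the remaining entries are generated by the minors that involve only those entries. ∎

## 6. Proof of Theorem B

Now $q=1$ and $\Sigma=\mathbb C$. We use the conventions of [LM] for $Y=Y(\mathfrak{gl}_{m|n})$, with Gauss generators $d_i(u),e_i(u),f_i(u)$ and evaluation map $t_{ij}(u)\mapsto\delta_{ij}+s_ie_{ij}/u$.

An *$\ell$-weight* $\zeta=(\zeta_1,\dots,\zeta_N)$ of a module $V$ is a joint generalized eigenvalue of the $d_i(u)$. For rational $\zeta$, put $\zeta_0=1$ and write
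$$\frac{\zeta_{i+1}(u)}{\zeta_i(u)}=\prod_c(u+c+\rho_i)^{k_{i,c}}\quad(0\le i<N),\qquad \mathsf m(\zeta)=\prod_{i,c}y_{i,c}^{\,k_{i,c}} .$$
The map $\mathsf m$ is an isomorphism from the group of rational $\ell$-weights onto the group of monomial forms. The box $z_{i,c}$ corresponds to
$$\zeta_i=\frac{u+c+\rho_i}{u+c+\rho_{i-1}},\qquad \zeta_j=1\quad(j\ne i).\tag{9}$$
Define $\operatorname{sch}V=\sum_\zeta\operatorname{sdim}(V_\zeta)\,\mathsf m(\zeta)$. The shift automorphisms of $Y$ translate all shifts in $\operatorname{sch}V$ by an arbitrary complex number.

We use the following known facts.

**(Y1)** The map $\operatorname{sch}$ is a ring homomorphism [LM, Lemma 2.8]. A simple module is determined up to parity by its highest $\ell$-weight. That $\ell$-weight occurs once, and all the others have strictly lower $\mathfrak{gl}_{m|n}$-weight [Z2].

**(Y2)** The series $d_i,d_{i+1},e_i,f_i$ generate an image of the Yangian of $\mathfrak{gl}_2$, $\mathfrak{gl}_{1|1}$ or $\mathfrak{gl}_{0|2}$, and it commutes with the other $d_j$ [G2, P]. Its finite-dimensional simple modules have the following supercharacters.

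* For $i\ne m$: an $\ell$-weight with $\zeta_i=\zeta_{i+1}$, times a polynomial in the characters of shifted vector representations [CP].
* For $i=m$: $\pm\zeta\prod_j(1-\chi_{a_j})$. Here $\zeta$ is the highest $\ell$-weight, $\prod_j(u+a_j)$ is the reduced numerator of $\zeta_m/\zeta_{m+1}$, and both components of $\chi_a$ equal $(u+a-1)/(u+a)$. See [Z1] and [L1, Lemma 3.8].

**(Y3)** Put $\gamma_j=\min(\rho_{j-1},\rho_j)$. The Berezinian $\mathfrak b_i(u)=\prod_{j\le i}d_j(u-\gamma_j)^{s_j}$ is central in the subalgebra generated by the $t_{jk}(u)$ with $j,k\le i$ [G1].

**(Y4)** There is a homomorphism $Y\to Y(\mathfrak{gl}_{\kappa+m|n})$ with $d_i\mapsto d_{\kappa+i}$. Composed with evaluation, it makes the space of $\mathfrak{gl}_\kappa$-singular vectors of weight $\mu$ in any $\mathfrak{gl}_{\kappa+m|n}$-module into a $Y$-module. For the simple polynomial module with Young diagram $\lambda$, this is the skew module $L(\lambda/\mu)$. After a shift of $u$ depending only on $\kappa$,
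$$\operatorname{sch}L(\lambda/\mu)=\pm\det\big(T_{a-\lambda'_a,\ b-\mu'_b}\big)_{1\le a,b\le\lambda_1}.$$
This is [LM, Theorem 3.4] combined with the Jacobi–Trudi formula [T1, LM].

**(Y5)** There is an isomorphism $Y(\mathfrak{gl}_{m|n})\to Y(\mathfrak{gl}_{n|m})$ with $d_i(u)\mapsto d_{N+1-i}(u)^{-1}$ [G2].

### Step 1. Supercharacters are pole-free

Fix $i$. Decompose $V\in\mathcal C$ into generalized eigenspaces of the $d_j$ with $j\ne i,i+1$, and take composition factors for the subalgebra in (Y2).

For $i\ne m$, each factor contributes a monomial free of colour $i$, times a polynomial in the $z_{i,c}+z_{i+1,c}$.

For $i=m$, formula (9) gives $\mathsf m(\chi_{c+m})=A_{m,c}$. So each factor contributes $\pm\mathsf m(\zeta)\prod_j\varepsilon_{m,c_j}$, where $\prod_jy_{m,c_j}$ is the colour $m$ denominator of $\mathsf m(\zeta)$.

In both cases the contribution lies in every $\mathcal L_{i,c}$. By Proposition 1, $\operatorname{sch}V$ is pole-free.

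### Step 2. The generators in Theorem A(a) lie in the image

The ratio $y_{0,c}/y_{0,c'}$ is the supercharacter of a one-dimensional module. The $T_{kl}$ lie in the image by (Y4), applied to a single column.

*The entries of $\overline T$.* Consider the evaluation module $U_k=(\Lambda^k\mathbb C^{m|n})^*$. It has a basis of vectors of weights $-\sum k_i\epsilon_i$, where $\sum k_i=k$, $k_i\in\{0,1\}$ for $i\le m$, and $k_i\ge0$ for $i>m$. Such a vector has parity $\sum_{i>m}k_i$.

Put $p_i=k_1+\dots+k_i$ and $x_i=p_i-\rho_i$. Under the $e_{jl}$ with $j,l\le i$, the vector generates the dual of a $p_i$-th exterior power, which is simple. Its highest weight is $-\epsilon_{i-p_i+1}-\dots-\epsilon_i$ if $i\le m$, and $-p_i\epsilon_i$ if $i>m$. On a highest vector of weight $\lambda$, the series $d_j(u)$ acts by $1+s_j\lambda_j/u$. So by (Y3), $\mathfrak b_i(u)$ acts on our vector by
$$\frac{u-\rho_i}{u+x_i}.$$

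By (9), the box $z_{i,c}$ contributes the factor $(u+c+1)/(u+c)$ to $\mathfrak b_i/\mathfrak b_{i-1}$. Also $x_{i-1}-x_i=s_i-k_i$. So the monomial of our vector is
$$\prod_{i=1}^N\big(Z_i^{\,s_i-k_i}\big)_{x_i,\,x_{i-1}},$$
divided by the same product for $k=0$.

The factors of $\overline T$ are
$$\sum_{k_i\in\{0,1\}}(-Z_i)^{1-k_i}\quad(i\le m),\qquad -\sum_{k_i\ge0}Z_i^{-1-k_i}\quad(i>m).$$
Since $x_0=0$ and $x_N=k-\delta$, summing over the basis gives
$$\operatorname{sch}U_k=(-1)^k\,\overline T_{k-\delta,\,0}\big/\beta_{-\delta}.$$
Shifting, and tensoring with one-dimensional modules, we obtain every entry of $\overline T$ up to sign.

*The products $W_I\widetilde W_J$.* After an overall shift we may write $J=\{b-\mu'_b:1\le b\le n\}$, for a partition $\mu$ with fewer than $n$ columns. Take $\kappa\ge\mu'_1$. Choose a partition $\lambda$ with exactly $n$ columns and $\lambda'_n\ge\kappa+m$, such that $I=I_{\nu_0}$ for some $\nu_0\in\mathbb C$, where
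$$I_\nu=\{a-\lambda'_a-\nu:1\le a\le n\}.$$

For $\nu\in\mathbb C$, consider the Kac module of $\mathfrak{gl}_{\kappa+m|n}$ with highest weight
$$(n,\dots,n\mid\lambda'_1-\kappa-m+\nu,\ \dots,\ \lambda'_n-\kappa-m+\nu).$$
These induced modules are realized on one fixed finite-dimensional superspace. The action is polynomial in $\nu$, and the action of $\mathfrak{gl}_\kappa$ does not depend on $\nu$.

The construction in (Y4) therefore gives $Y$-modules $U(\nu)$ on a fixed superspace, on which each element of $Y$ acts polynomially in $\nu$. The $d_i(u)$ act by rational functions of $u$, so $U(\nu)\in\mathcal C$.

For integers $\nu\ge0$ the weight above is typical, so the Kac module is simple [K]. It is the polynomial module whose diagram has column lengths $\lambda'_a+\nu$. For large $\nu$, all entries of the determinant in (Y4) lie above the $\delta$-th diagonal, where $T=C$. So for one choice of sign and infinitely many $\nu$,
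$$\operatorname{sch}U(\nu)=\pm W_{I_\nu}\widetilde W_J .\tag{10}$$

The element $W_{I_\nu}$ is obtained from $W_{I_0}$ by translating all shifts by $-\nu$. So the right side of (10) is a finite sum $\sum_\alpha n_\alpha\,\mathsf m(\zeta^\alpha_\nu)$. Here the $n_\alpha$ are constants, and the coefficients of the series $\zeta_\nu^\alpha$ in $u^{-1}$ are polynomials in $\nu$.

Let $h$ lie in the commutative algebra generated by the coefficients of the $d_i(u)$, and regard $\ell$-weights as characters of this algebra. The identity
$$\operatorname{str}_{U(\nu)}h=\sum_\alpha n_\alpha\,\zeta^\alpha_\nu(h)$$
is polynomial in $\nu$ and holds for infinitely many $\nu$. So it holds for all $\nu$. Distinct characters of a commutative algebra are linearly independent, so (10) holds for all $\nu$. Taking $\nu=\nu_0$ shows that $W_I\widetilde W_J$ lies in the image.

### Step 3. Conclusion

By Steps 1 and 2 and Theorem A(a), the pole-free forms are exactly the complex linear combinations of supercharacters of simple objects of $\mathcal C$. By (Y1), these supercharacters, taken up to parity, have distinct highest monomials with coefficients $\pm1$. They are therefore linearly independent, and $\operatorname{sch}$ is injective.

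Suppose that $f=\sum_Lc_L\operatorname{sch}L$ has integer coefficients but some $c_L\notin\mathbb Z$. Among such $L$, take one of maximal highest weight. The coefficient of its highest monomial in $f$ is then congruent to $\pm c_L$ modulo $\mathbb Z$, a contradiction. This proves Theorem B for $m\ge n$.

For $m<n$, pull back $Y(\mathfrak{gl}_{n|m})$-modules along the isomorphism (Y5) and shift $u$, so that
$$\zeta_i(u)=1/\zeta'_{N+1-i}(u+\delta).$$
Since $\rho'_j=\rho_{N-j}-\delta$, this operation acts on supercharacters exactly by the substitution (2). That substitution preserves pole-free forms and integrality, so the theorem follows in this case too. ∎
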